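# Mass-Independent Limits on Electroweak Phase Transitions with BSM Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far beyond-the-Standard Model (BSM) fermions can strengthen the electroweak phase transition (EWPT) in the 2-Higgs-Doublet-Model (2HDM) or any other scalar sector. We prove two bounds on their one-loop thermal potential. They hold for any number of fermions with arbitrary masses, mixings and CP phases, need no high-temperature expansion, and involve only the Yukawa traces $\mathrm{Tr}\,Y^\dagger Y$ and $\mathrm{Tr}\,(Y^\dagger Y)^2$. The bound on the effective quartic coupling is optimal to within 6% at small field values and temperatures. The two bounds give a ceiling on the strength of the EWPT and a minimal Yukawa coupling for a transition driven by fermions alone. For a 2HDM with heavy aligned Higgs bosons we obtain the ceiling in closed form. In this limit electroweakinos with supersymmetric couplings lower the scalar loop needed for a strong EWPT by at most about 3%, whatever their masses.

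## I. Introduction

The Higgs boson found at the LHC [1, 2] completes the particle content of the Standard Model (SM), but the origin of the baryon asymmetry remains unexplained. Electroweak baryogenesis can meet the Sakharov conditions [3] if the EWPT is of strong first order. In the SM it is a crossover [4], so that new particles are required. The usual choice is an extended scalar sector such as the 2HDM [5].

New fermions can contribute as well. Carena, Megevand, Quiros and Wagner showed that strongly coupled higgsinos and gauginos can induce a strong transition [6]. Related mechanisms were found for vector-like leptons and singlet-doublet fermions [7–10]. Gabelmann, Mühlleitner and Müller added electroweakinos to the type-II 2HDM and found in a numerical study that the strength $\xi_c$ of the EWPT grows by up to 40% [11]. They proposed this as a way to ease the requirements on the scalar sector. More recently, Adhikary et al. found a negligible effect for TeV-scale vector-like fermions with universal couplings, once vacuum stability and perturbativity are imposed [12].

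Each of these results refers to a particular fermion content and range of masses. They do not tell us whether another spectrum could do much better. The difficulty is that the mass and Yukawa matrices do not commute, so that the fermion masses are complicated functions of the Higgs field. To our knowledge, no bound valid for all spectra is available.

In this work we derive such a bound. Our tool is a theorem on traces of Hermitian matrices due to Heinävaara [13], which lets us replace mixed fermions by a positive superposition of unmixed ones. We combine it with an estimate of the thermal loop function that is valid at all temperatures. The outcome is an upper limit on $\xi_c$ in which no fermion mass appears. All numbers below follow from closed formulae, and no parameter scan is involved.

We define the fermion sector in Sec. II. The bounds on the finite temperature potential are stated and derived in Sec. III. Their consequences for the EWPT are worked out in Sec. IV and applied to split supersymmetry (SUSY) in Sec. V. Sec. VI contains our conclusions.

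## II. A 2HDM with an Arbitrary Fermion Sector

We follow the potential along the ray $\Phi_1^0=h\cos\beta/\sqrt2$, $\Phi_2^0=h\sin\beta/\sqrt2$, which passes through the vacuum at $h=v=246.2$ GeV. Any finite set of Weyl fermions $\psi_i$ with renormalizable couplings has the mass terms

$$-\mathcal L=\tfrac12\,\psi^T(\mathbf m_0+hY)\,\psi+\text{h.c.},\tag{1}$$

where $\mathbf m_0$ and $Y$ are complex symmetric matrices. The masses $m_i(h)$ are the singular values of $\mathbf m_0+hY$. The spectrum is even in $h$, because the centre of $SU(2)_L$ reverses the sign of the doublets. Our bounds depend only on

$$Y_2=\mathrm{Tr}\,Y^\dagger Y,\qquad Y_4=\mathrm{Tr}\,(Y^\dagger Y)^2 .\tag{2}$$

The model of Ref. [11] contains a bino, a wino and two higgsinos with mass parameters $M_{\tilde B},M_{\tilde W},\mu$ and Yukawa couplings $g_{1u},g_{1d},g_{2u},g_{2d}$. With $\tilde g_{iu}=g_{iu}\sin\beta$ and $\tilde g_{id}=g_{id}\cos\beta$, its Lagrangian gives

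$$\begin{aligned}
Y_2&=\tfrac12\left(\tilde g_{1u}^2+\tilde g_{1d}^2+3\tilde g_{2u}^2+3\tilde g_{2d}^2\right),\\
Y_4&=\tfrac12\left(\tilde g_{2u}^4+\tilde g_{2d}^4\right)+\tfrac18\left[(\tilde g_{1u}^2+\tilde g_{2u}^2)^2+(\tilde g_{1d}^2+\tilde g_{2d}^2)^2+2(\tilde g_{1u}\tilde g_{1d}+\tilde g_{2u}\tilde g_{2d})^2\right].
\end{aligned}\tag{3}$$

If all $|g_{ij}|\le g$, then $Y_2\le2g^2$ and $Y_4\le g^4$. For the couplings of the Minimal Supersymmetric SM (MSSM), $Y_2=0.70$ and $Y_4\le0.13$.

## III. Finite Temperature Corrections

We split the effective potential into the loop $W$ of the new fermions and a remainder $V_0$,

$$V=V_0+W,\qquad W(h,T)=\sum_iF_T\big(m_i(h)\big)+a_2h^2+a_4h^4 .\tag{4}$$

One Weyl fermion contributes [14]

$$F_T(m)=-\frac{m^4}{32\pi^2}\left(\log\frac{m^2}{Q^2}-\frac32\right)-\frac{T^4}{\pi^2}\int_0^\infty dk\,k^2\log\left(1+e^{-\sqrt{k^2+m^2/T^2}}\right).\tag{5}$$

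As in Refs. [5, 11], the counterterms keep the vacuum and the Higgs mass at their input values, $W'(v,0)=W''(v,0)=0$. The remainder $V_0$ contains everything else. This includes the daisy term [15] and any fermion contributions to its Debye masses.

For an even potential we set $s=h^2$ and define a local and an effective quartic coupling,

$$\lambda_{\rm loc}[V]=2\,\partial_s^2V,\qquad
\lambda_{\rm eff}[V]=4\,\partial_s\frac{V(h,T)-V(0,T)}{s}=\frac{2}{s^2}\int_0^s ds'\,s'\lambda_{\rm loc}[V].\tag{6}$$

Both equal $\lambda$ for $V=\frac12m^2h^2+\frac14\lambda h^4$. A minimum at $h>0$ that is degenerate with the origin has $\lambda_{\rm eff}[V]=0$. A first order transition therefore requires the loop corrections to cancel the tree-level quartic coupling.

Our main result limits the fermionic share of this cancellation. **For every fermion sector (1) and all $h,T>0$,**

$$\lambda_{\rm eff}[W](h,T)\ \ge\ -\frac{\mathcal B(h,T)}{8\pi^2},\qquad
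\mathcal B=Y_4\left[0.67+G\!\left(0.4\,\frac{h^2}{v^2}+0.9\,\frac{Y_2T^2}{Y_4v^2}\right)\right],\tag{7}$$

where

$$G(X)=\begin{cases}X,&X\le1,\\ 1+\log X,&X\ge1.\end{cases}\tag{8}$$

A second bound controls the critical temperature. **For $0\le h\le v$ and all $T$,**

$$W(h,T)-W(0,T)\ \le\ \frac{Y_2}{24}\,T^2h^2+\frac{d\,Y_4}{32\pi^2}\,h^2(2v^2-h^2),\qquad d=0.6357\ldots\tag{9}$$

Both $\mathcal B$ and the right-hand side of Eq. (9) increase with $Y_2$ and $Y_4$. The rest of this section contains the derivation.

### A. Reduction to Unmixed Fermions

Integration by parts turns both couplings in Eq. (6) into averages of the fourth derivative over $-h\le t\le h$,

$$\lambda_{\rm loc}=\tfrac16\langle V''''\rangle_{w_h},\quad w_h=\frac{3(h^2-t^2)}{4h^3};\qquad
\lambda_{\rm eff}=\tfrac16\langle V''''\rangle_{p_h},\quad p_h=\frac{(h-|t|)^2(h+2|t|)}{h^4}.\tag{10}$$

The weights are even probability densities, and $\langle t^2\rangle_{p_h}=2h^2/15$.

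We introduce the Hermitian matrices

$$\mathcal M=\begin{pmatrix}0&\mathbf m_0\\ \mathbf m_0^\dagger&0\end{pmatrix},\qquad
\mathcal Y=\begin{pmatrix}0&Y\\ Y^\dagger&0\end{pmatrix},$$

so that $\mathcal M+h\mathcal Y$ has the eigenvalues $\pm m_i(h)$. We also define

$$f_T=-\frac{4\pi^2}{3}F_T-\left(\frac83-\log Q^2\right)\frac{m^4}{24},\qquad \ell_T=f_T'''',\qquad
u_T(h)=\frac{d^4}{dh^4}\,\frac12\mathrm{Tr}f_T(\mathcal M+h\mathcal Y).$$

With this normalization $\ell_0(m)=\log m^2$. The renormalization conditions imply $\lambda_{\rm loc}[W](v,0)=0$, and hence

$$-8\pi^2\lambda_{\rm eff}[W](h,T)=\langle u_T\rangle_{p_h}-\langle u_0\rangle_{w_v}.\tag{11}$$

We use two results of Ref. [13], which hold for any pair of Hermitian matrices.

**(H1)** There is a positive measure $\sigma$ on $\mathbb R^2$ such that, for all real $p,q$ and every measurable $g$ with $g(m)/m$ locally integrable,

$$\mathrm{Tr}\,(Hg)(p\mathcal M+q\mathcal Y)=\int g(pa+qb)\,d\sigma(a,b),\qquad (Hg)(m)=\int_0^1du\,\frac{1-u}{u}\,g(um).$$

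**(H2)** If $f$ is smooth and $f''''\ge0$, then $h\mapsto\mathrm{Tr}f(\mathcal M+h\mathcal Y)$ has a non-negative fourth derivative.

Choosing $g\ge0$ to vanish on a large interval shows that $\sigma$ has compact support. We set $\nu=10\,\sigma$. The choices $g=m^4$ and $g=m^2$ then give

$$\int b^4\,d\nu=Y_4,\qquad \int b^2\,d\nu=\tfrac{10}{3}\,Y_2 .\tag{12}$$

For a function $\chi$ we write $\bar\chi(m)=\int_0^1du\,20u^3(1-u)\,\chi(um)$. If $g''''=20\chi$, then $(Hg)''''=\bar\chi$. Thus (H1) implies

$$f''''=\bar\chi\quad\Longrightarrow\quad\frac{d^4}{dh^4}\,\frac12\mathrm{Tr}f(\mathcal M+h\mathcal Y)=\int b^4\,\chi(a+bh)\,d\nu .\tag{13}$$

The right-hand side describes unmixed fermions with masses $a+bh$.

The weight $20u^3(1-u)$ has unit norm, and the mean of $\log u^2$ is $-9/10$. The function $\chi=\log m^2+9/10$ therefore has $\bar\chi=\ell_0$, and

$$\langle u_0\rangle_{w_h}=\int b^4\left[\tfrac{9}{10}+\big\langle\log(a+bt)^2\big\rangle_{w_h}\right]d\nu .\tag{14}$$

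The logarithmic singularity is harmless. By Eq. (6), this average involves only two derivatives of a $C^3$ function, and these may be taken under the integral.

### B. The Thermal Loop Function

We next show that, for all $m$ and $T>0$,

$$\ell_T(m)\le\log(m^2+0.22\,T^2)+\epsilon,\qquad\epsilon=0.032 .\tag{15}$$

Let $z=|m|/T$, and consider first $z\le3/2$. Up to a quartic polynomial, $F_T$ is the Matsubara sum $\frac{T}{6\pi}\sum_n(\omega_n^2+m^2)^{3/2}$. We differentiate four times and take the value at $m=0$ from the standard expansion of Eq. (5). This gives the exact series

$$\ell_T=\log(\pi^2e^{-2\gamma_E}T^2)-\frac83+4\sum_{n=1,3,\ldots}\frac1n\left[1-\left(1+\frac{z^2}{\pi^2n^2}\right)^{-5/2}\right],\tag{16}$$

which also shows that $f_T$ is smooth. Using $1-(1+y)^{-5/2}\le5y/2$ we obtain

$$\ell_T-\log T^2\le-1.531+1.066\,z^2 .$$

The right-hand side is linear in $z^2$. It lies below the concave function $\log(z^2+0.22)$ at $z^2=0$ and at $z^2=9/4$, and therefore in between.

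For $z\ge3/2$ we expand the thermal integral in Bessel functions,

$$\ell_T=\log m^2+\frac43\sum_{n\ge1}(-1)^{n+1}\mathcal K(nz),\qquad
\mathcal K(z)=\frac{d^4}{dz^4}\big[z^2K_2(z)\big]=(3+z^2)K_0-4zK_1 .\tag{17}$$

For all $z>0$ one has $K_0<\sqrt{\pi/2z}\,e^{-z}$ and $1+\frac{1}{2z+1/2}<K_1/K_0<1+\frac1{2z}$ [16]. Hence

$$z^2-4z+1<\frac{\mathcal K}{K_0}<z^2-4z+1+\frac{2}{4z+1}.\tag{18}$$

Three properties follow.

1. For $z\ge5.5$, $\mathcal K$ is positive and decreasing, since $\mathcal K'=6zK_0-(3+z^2)K_1<0$.
2. For $z\ge1.5$, $\mathcal K<0.024$. Indeed, $\mathcal K<0$ on $[1.5,3.6]$. Wherever it is positive beyond this interval, it lies below $\sqrt{\pi/2z}\,e^{-z}(z^2-4z+1.13)$, whose maximum is $0.0234$ at $z\simeq4.83$.
3. For $1.5\le z\le2.75$, $\mathcal K(z)<-2K_0(z)<-2K_0(2z)<\mathcal K(2z)$.

For $z\ge2.75$, property 1 shows that the terms with $n\ge2$ in Eq. (17) have a negative sum. The series is then below $\mathcal K(z)$. For $1.5\le z\le2.75$ the terms with $n\ge4$ have a negative sum, and by property 3 the series is below $\mathcal K(3z)$. In both cases property 2 gives $\ell_T\le\log m^2+0.032$. This proves Eq. (15).

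### C. The Subtraction at the Vacuum

The second term in Eq. (11) involves the even functions

$$L(r)=\big\langle\log(t-r)^2\big\rangle_{w_1},\qquad D(r)=L(r)-\log r^2 .$$

Direct integration gives $L(0)=-8/3$ and $L'=3r+\frac32(1-r^2)\log\left|\frac{1+r}{1-r}\right|$. For $|r|\le1$ this implies

$$L(r)=-\frac83+3r^2-\sum_{j\ge1}\frac{3\,r^{2j+2}}{(j+1)(4j^2-1)} .\tag{19}$$

On $[0,1]$ the function $rL'$ is thus concave in $r^2$, with endpoint values $0$ and $3$. For $r>1$, Jensen's inequality gives $rL'=2\langle r/(r-t)\rangle_{w_1}\ge2$. It follows that $rD'=rL'-2$ changes sign exactly once. So $D$ decreases to a single minimum and then increases to zero. From Eq. (19), the minimum is

$$D(r_*)\equiv-d=-0.6357,\qquad r_*=0.623 .\tag{20}$$

We claim that, for all $r$ and all $X>0$,

$$\log(r^2+X/3)-L(r)\le d+G(X).\tag{21}$$

For $r^2\ge1/3$ the left-hand side is at most $-D(r)+\log(1+X)\le d+G(X)$.

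For $r^2\le1/3$, Eq. (19) shows that $3r^2-L(r)$ increases with $r^2$. Comparing with its value at $r^2=1/3$ gives $-L(r)\le d+\log3+1-3r^2$. The left-hand side of Eq. (21) is then at most $d+1-y+\log(y+X)$, with $y=3r^2$. The maximum of this expression over $y\ge0$ is $d+G(X)$.

### D. Derivation of the Bounds

To prove Eq. (7) we choose

$$\chi(m)=\log(m^2+0.09\,T^2)+\tfrac9{10}+\epsilon .$$

The function $\chi(um)$ is convex in $\log u$. Jensen's inequality, together with $0.09\,e^{9/10}>0.22$ and Eq. (15), gives $\bar\chi\ge\ell_T$. By (H2), replacing $\ell_T$ with $\bar\chi$ can only increase $u_T$. Eqs. (11), (13) and (14) now yield

$$-8\pi^2\lambda_{\rm eff}[W]\le\int b^4\left[\epsilon+\big\langle\log\big((a+bt)^2+0.09\,T^2\big)\big\rangle_{p_h}-\big\langle\log(a+bt)^2\big\rangle_{w_v}\right]d\nu .\tag{22}$$

Only $b\ne0$ contributes, and we set $r=|a|/(|b|v)$. The second average equals $\log(b^2v^2)+L(r)$. By concavity of the logarithm, the first average is at most

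$$\log(b^2v^2)+\log(r^2+X_b/3),\qquad X_b=0.4\,\frac{h^2}{v^2}+0.27\,\frac{T^2}{b^2v^2}.$$

Eq. (21) then bounds the bracket in Eq. (22) by $\epsilon+d+G(X_b)$. The function $G$ is increasing and concave, and $b^4d\nu/Y_4$ is a probability measure. We may therefore replace $X_b$ by its mean, which is controlled by Eq. (12). Since $d+\epsilon<0.67$, this proves Eq. (7).

To prove Eq. (9) we treat the two terms of Eq. (5) separately. At $T=0$, Eq. (14) gives

$$8\pi^2\lambda_{\rm loc}[W](h,0)=\int b^4\big[D(r)-D(rv/h)\big]\,d\nu\ \ge\ -d\,Y_4\qquad(h\le v).\tag{23}$$

To see the inequality, note that $D(rv/h)\le0$ if $rv/h\ge r_*$. Otherwise both arguments lie on the decreasing branch of $D$, and the bracket is non-negative. For $a=0$ the bracket is $\log(v^2/h^2)\ge0$. Integrating Eq. (23) twice in $s$, with $\partial_sW=0$ at $s=v^2$, gives the second term of Eq. (9).

Let $\varphi_T(m)$ be the thermal term of Eq. (5). With $E^2=k^2+m^2$, its derivative is

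$$\frac{d\varphi_T}{dm^2}=\frac1{2\pi^2}\int_0^\infty\frac{k^2\,dk}{E\,(e^{E/T}+1)} .$$

This decreases with $m^2$ and equals $T^2/24$ at $m=0$. Hence $T^2m^2/24-\varphi_T(m)$ is convex in $m$. Its trace over $\mathcal M+h\mathcal Y$ is convex and even in $h$, and so is minimal at $h=0$. With $\sum_i[m_i^2(h)-m_i^2(0)]=Y_2h^2$ we obtain the first term of Eq. (9).

### E. Saturation of the Bounds

There is little room to improve the constants in Eq. (7). Take the electroweakinos of Sec. II with $\tan\beta=1$, $g_{1u}=g_{1d}=0$, $g_{2u}=g_{2d}=g$ and $M_{\tilde W}=\mu=r_*gv/2$. The field-dependent masses are $|\mu\pm gh/2|$, and $-8\pi^2\lambda_{\rm eff}[W]\to d\,Y_4$ for $h,T\to0$. The constant in Eq. (23) is therefore optimal, and the number $0.67$ in Eq. (7) cannot be lowered below $0.635$.

At high temperature, take $\mathbf m_0=0$ and let all singular values of $Y$ equal $y$. For $h\to0$, Eq. (16) gives

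$$-8\pi^2\lambda_{\rm eff}[W]=Y_4\log\frac{3.11\,T^2}{y^2v^2},\qquad\text{compared with}\qquad\mathcal B=Y_4\log\frac{4.78\,T^2}{y^2v^2}\quad(T\ge1.06\,yv).$$

The coefficient of the logarithm is thus exact. For $y\to0$ at fixed $Y_2$, the same spectrum saturates the first term of Eq. (9).

## IV. Phenomenology of the EWPT

At a first order transition out of the symmetric phase, a minimum at $h_c$ is degenerate with the origin at the temperature $T_c$, and no point with $h\le v$ lies lower. We call the transition strong if $\xi_c=h_c/T_c\ge1$. Eqs. (7) and (9) give two necessary conditions,

$$8\pi^2\lambda_{\rm eff}[V_0](h_c,T_c)\le\mathcal B(h_c,T_c),\tag{24}$$

$$V_0(h,T_c)-V_0(0,T_c)+\frac{Y_2}{24}T_c^2h^2+\frac{d\,Y_4}{32\pi^2}h^2(2v^2-h^2)\ge0\qquad\text{for all }h\le v.\tag{25}$$

For given $V_0$ they define a region in the $(h_c,T_c)$ plane. The supremum of $h_c/T_c$ over this region is an upper bound on $\xi_c$ for all fermion sectors with the given $Y_2$ and $Y_4$. The second condition extends the known link between the vacuum energy and the strength of the transition [17].

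No property of $V_0$ has been used. If the transition proceeds along a different ray in the space of the doublets, $Y$ is evaluated on that ray. The counterterms of the full model then differ from those in Eq. (4) by a temperature-independent polynomial, which is counted as part of $V_0$.

In what follows we consider transitions along the vacuum ray of the aligned 2HDM. The masses of $i=H,A,H^\pm$ are $m_i^2(h)=M^2+(m_i^2-M^2)h^2/v^2$, with $M^2>0$ and multiplicities $n_i=1,1,2$. We use $\lambda=m_h^2/2v^2=0.129$, $m_t=172.5$ GeV, $m_W=80.4$ GeV and $m_Z=91.2$ GeV.

### A. The Case of General Higgs Boson Masses

We let $V_0$ consist of the tree-level potential and the complete one-loop terms of $t$, $W$, $Z$, $H$, $A$ and $H^\pm$, together with the daisy terms of the gauge bosons and of these scalars. As in Ref. [8], we omit the loops of the light Higgs and Goldstone bosons. We consider strong transitions with $13\ \text{GeV}\le T_c\le h_c\le v$.

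The daisy term is $-\frac{T}{12\pi}\mathrm{Tr}\,[(Z+\Pi)^{3/2}-Z^{3/2}]$. Here $Z\ge0$ is the squared mass matrix, which is linear in $s$, and $\Pi\ge0$ is the thermal mass matrix. We have

$$\partial_s^2\,\mathrm{Tr}\,Z^{3/2}=\frac{3}{2\pi}\int_0^\infty du\,\sqrt u\;\mathrm{Tr}\left[\big(\partial_sZ\,(u+Z)^{-1}\big)^2\right],$$

which can only decrease under $Z\to Z+\Pi$. The daisy term therefore gives a non-negative contribution to $\lambda_{\rm eff}$. We may drop it from Eq. (24), whatever the fermions contribute to $\Pi$.

A boson with $n$ degrees of freedom and $\kappa=\partial_sm^2$ contributes

$$\lambda_{\rm loc}=-\frac{n\kappa^2}{16\pi^2}\left[\log\frac{m^2(v)}{m^2(h)}+4\sum_{j\ge1}K_0\!\left(\frac{j\,m(h)}{T}\right)\right].\tag{26}$$

Formula 8.526.1 of Ref. [18] implies $4\sum_jK_0(jz)\le2\pi/z+\log(e^{2\gamma_E}z^2/16\pi^2)$. For the gauge bosons and $T\ge13$ GeV, the bracket in Eq. (26) is thus at most $2\pi T/m(h)$. Averaging with Eq. (6), we find that they lower $8\pi^2\lambda_{\rm eff}$ by at most

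$$\frac{4\pi}{3\xi_c}\,\frac{6m_W^3+3m_Z^3}{v^3}<1.52 .$$

The top quark has $Y_2=6m_t^2/v^2$ and $Y_4=6m_t^4/v^4$. By Eq. (7) it lowers $8\pi^2\lambda_{\rm eff}$ by at most $3.58$. For the extra Higgs bosons we use $m_i(h)\ge\hat m_i\equiv\min(m_i,M)$ in Eq. (26). Since $8\pi^2\lambda>10.18$, a strong EWPT requires

$$\mathcal B(v,v)+\sum_in_i\,\frac{(m_i^2-M^2)^2}{2v^4}\left[\log\frac{m_i^2}{\hat m_i^2}+4\sum_{j\ge1}K_0\!\left(\frac{j\,\hat m_i}{T_c}\right)\right]>5.0 .\tag{27}$$

Without BSM scalars this becomes a universal threshold for the fermions,

$$Y_4\left[0.67+G\!\left(0.4+0.9\,\frac{Y_2}{Y_4}\right)\right]>5.0 .\tag{28}$$

The electroweakinos of Sec. II cannot satisfy it if all $|g_{ij}|\le1.2$, for any masses.

The singlet-doublet model of Ref. [8] with equal couplings $\lambda_u=\lambda_d$ has $Y_2=2\lambda_u^2$ and $Y_4=2\lambda_u^4$. Eq. (28) then requires $\lambda_u>1.08$. Strong transitions were found numerically in that model for couplings above about $1.5$, so the universal threshold is within a factor $1.4$ of a known example.

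### B. The Case of Heavy Higgs Bosons

For $M\gg v,T$ the leading effect of the extra Higgs bosons is a sextic term. Keeping only the leading thermal mass of the SM fields gives the familiar approximation [19, 20]

$$V_0=\frac{\lambda v^4}{4}\left[(x-1)^2+k(x-1)^3\right]+\frac c2\,T^2h^2,\qquad
k=\sum_i\frac{n_i\,(m_i^2-M^2)^3}{24\pi^2m_h^2v^2m_i^2},\tag{29}$$

with $x=h^2/v^2$ and $c=0.40$. We make no expansion in the BSM fermion loop. Without it, and for $1/3<k<1$,

$$\left(\xi_c^{\rm 2HDM}\right)^2=\frac{4c}{\lambda}\,\frac{3k-1}{(1+3k)(1-k)} .\tag{30}$$

For any $X_0\ge1$, concavity gives $G(X)\le X/X_0+\log X_0$. We define $\tau=T^2/v^2$ and

$$\delta_0=\frac{(0.67+\log X_0)\,Y_4}{8\pi^2\lambda},\qquad
\delta_1=\frac{0.4\,Y_4}{8\pi^2\lambda X_0},\qquad
\delta_2=\frac{0.9\,Y_2}{8\pi^2\lambda X_0}.$$

Since $\lambda_{\rm eff}[V_0]=\lambda(1-3k+2kx)$, Eq. (24) implies

$$(2k-\delta_1)\,x_c\le3k-1+\delta_0+\delta_2\tau_c .\tag{31}$$

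Eq. (25) implies, for $0<x\le1$,

$$\frac2\lambda\left(c+\frac{Y_2}{12}\right)\tau_c\ge(1-\delta_0)(2-x)-k(x^2-3x+3).$$

We assume $(1-\delta_0)/3\le k<1-\delta_0$ and $2k>\delta_1$. The right-hand side is then largest at $x=(3k-1+\delta_0)/2k$, where it equals $(1-\delta_0+3k)(1-\delta_0-k)/4k$. Dividing Eq. (31) by $\tau_c$ and inserting this lower limit on $\tau_c$, we arrive at

$$\xi_c^2\le\frac{1}{2k-\delta_1}\left[\delta_2+\frac{8k}{\lambda}\left(c+\frac{Y_2}{12}\right)\frac{3k-1+\delta_0}{(1-\delta_0+3k)(1-\delta_0-k)}\right].\tag{32}$$

Table I lists this ceiling for three choices of couplings. It also gives the value of $k$ below which the right-hand side of Eq. (32) is less than one.

Values $k<(1-\delta_0)/3$ do not allow a strong transition with $h_c\le v$ either. For $\tau_c\le x_c\le1$, Eq. (31) would require $1-3k-\delta_0+(2k-\delta_1-\delta_2)x_c\le0$. For the couplings in the table, this linear function is positive at both $x_c=0$ and $x_c=1$.

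| Fermion sector | $Y_2$ | $Y_4$ | $\mathcal B(v,v)$ | $\xi_c$ at $k=0.3574$ | $\xi_c$ at $k=0.3691$ | $\xi_c$ at $k=0.4706$ | $k$ needed for $\xi_c\ge1$ |
|---|---|---|---|---|---|---|---|
| none | 0 | 0 | 0 | 0.82 | 1.00 | 2.00 | 0.369 |
| MSSM couplings | 0.70 | 0.13 | 0.44 | <0.99 | <1.17 | <2.21 | >0.358 |
| only $g_{2u}=1$ | 1.5 | 0.625 | 1.64 | <1.33 | <1.50 | <2.59 | >0.338 |
| all $\lvert g_{ij}\rvert\le1$ | 2 | 1 | 2.46 | <1.58 | <1.75 | <2.88 | >0.326 |

*Table I: Limits from Eq. (32) with $X_0=1$, for the potential (29). They hold for all electroweakino masses and all $\tan\beta$. The entries for $Y_2$, $Y_4$ and $\mathcal B$ are upper values.*

An enhancement of 40% at $\xi_c^{\rm 2HDM}=0.82$ and $g_{2u}=1$, as reported in Ref. [11], lies below the corresponding entry. That study uses a resummed potential which is not of the form (29), so the table does not apply to its benchmark point. Eqs. (24) and (25) do apply to it.

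The last column shows that a sizeable relative change of $\xi_c$ need not relax the scalar sector by much. Near $k=1/3$ the strength is very sensitive to any small correction. The scalar loop needed for a strong EWPT drops by less than 12%, even when all four couplings are of order one.

For many weakly coupled fermions, Eq. (32) is exact. We let $Y_4\to0$ at fixed $Y_2$ and choose $X_0=1/Y_4$. All $\delta_i$ then vanish, and

$$\frac{\xi_c}{\xi_c^{\rm 2HDM}}\le\sqrt{1+\frac{Y_2}{12c}}\ .\tag{33}$$

Equality is approached by $N\to\infty$ fermions with $\mathbf m_0=0$ and $y^2=Y_2/N$. Their loop reduces to $Y_2T^2h^2/24$, which just shifts $c$ in Eq. (30). The enhancement then exceeds 40% for $Y_2>4.61$ and grows without limit with $Y_2$. This example establishes optimality. We do not propose it as a spectrum compatible with collider data.

## V. Prospects for Split-SUSY

In split SUSY the electroweakino couplings are close to their MSSM values, while the masses are free. Our bounds cover this whole mass space at once. The electroweakinos supply at most $0.44$ of the $5.0$ required by Eq. (27). For heavy Higgs bosons they reduce the required value of $k$ by at most about 3%. The barrier must therefore come almost entirely from the bosons.

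Ref. [11] singled out non-minimal models as the natural next step. Consider a singlino with the superpotential coupling $\lambda_SSH_uH_d$. It couples to the higgsino combination orthogonal to the one that couples to the neutral gauginos. It thus adds $\lambda_S^2$ to $Y_2$ and $\lambda_S^4/2$ to $Y_4$. For $\lambda_S\le0.7$ we find $Y_2\le1.19$, $Y_4\le0.25$ and $\mathcal B(v,v)<0.81$, for any singlino mass. The same conclusion holds in this case.

This statement assumes that the singlet scalar is heavy enough for its expectation value to stay fixed. If a singlet expectation value changes between the two phases, $\mathbf m_0$ changes with it, and our bounds do not cover the transition.

## VI. Conclusions

We derived two bounds, Eqs. (7) and (9), on the one-loop thermal potential of an arbitrary fermion sector. They depend only on two Yukawa traces and give an upper limit on $\xi_c$ for any scalar potential. This extends the numerical findings of Refs. [6–12] for individual models to a statement about all fermion masses, mixings and multiplicities.

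Fermions alone can drive a strong EWPT with $13\ \text{GeV}\le T_c\le h_c\le v$ only above the threshold (28). In the 2HDM with heavy aligned Higgs bosons, the strength is limited by Eq. (32), which is exact for many weakly coupled fermions. Electroweakinos with MSSM couplings relax the requirement on the scalar loop by a few percent at most.

All results refer to the perturbative one-loop potential and to $\xi_c$ at the critical temperature. Two-loop corrections and bubble nucleation are not included. Experimental constraints on the fermions can only lower the attainable enhancement.
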